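\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title[Characters of the infinite wreath product: a short proof]{A short proof of the classification of characters of the block-diagonal wreath product of a torus}
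\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nessonov and Ngo recently classified the indecomposable characters of inductive limits of the groups $\mathbb{T}^N\rtimes\Sym_N$ under block-diagonal embeddings. We give a short self-contained proof of their theorem. Instead of computing limits of irreducible characters, we attach to a finite factor representation a finite random set of points with integer labels. The points turn out to be independent and uniformly distributed, and the character is an expectation. No character formulas or character bounds for symmetric groups are used, and the classification for the infinite block-diagonal symmetric group is obtained along the way.

\medskip

\emph{Keywords:} character, factor representation, wreath product, exchangeability.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:intro}

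\subsection{Wreath products with block-diagonal embeddings.}
Let $\widehat{\mathbf n}=\{n_k\}_{k\ge1}$ be a sequence of integers greater than $1$, and let $N_k=n_1\cdots n_k$. Equip the Cantor set $X=\prod_{k\ge1}\{1,\ldots,n_k\}$ with the product $\nu$ of the uniform measures. Prescribing the first $k$ coordinates cuts $X$ into $N_k$ clopen sets, which we call \emph{$k$-cells}.

The symmetric group $\Sym_{N_k}$ permutes the $k$-cells, leaving the coordinates after the $k$-th unchanged. Let $\Tor_k\simeq\mathbb T^{N_k}$ be the group of functions $t\colon X\to\mathbb T$ that are constant on $k$-cells, and put
\[
G_k=\Tor_k\rtimes\Sym_{N_k},\qquad \sigma t\sigma^{-1}=t\circ\sigma^{-1}.
\]
Thus $G_k$ is the group of unitary monomial matrices indexed by the $k$-cells, and the inclusion $G_k\subset G_{k+1}$ replaces a matrix by a direct sum of $n_{k+1}$ copies of it. We study the inductive limit
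\[
G=G_{\widehat{\mathbf n}}=\bigcup_k G_k=\Tor\rtimes\Sym,\qquad\text{where}\quad\Tor=\bigcup_k\Tor_k,\quad\Sym=\Sym_{\widehat{\mathbf n}}=\bigcup_k\Sym_{N_k}.
\]
A function on $G$ is continuous if its restriction to every $G_k$ is.

\subsection{Indecomposable characters.}
By a \emph{character} we mean a continuous, conjugation-invariant, positive-definite function equal to $1$ at the identity. The extreme points of the set of characters are called \emph{indecomposable}.

For the usual infinite symmetric group they were found by Thoma \cite{Thoma}, and Vershik and Kerov \cite{VK} recovered them as limits of irreducible characters of finite symmetric groups. For block-diagonal limits of symmetric and alternating groups two approaches have been used. Leinen and Puglisi \cite{LP} and Nessonov and Ngo \cite{NN22} followed the approximation method; the latter paper covers $\Sym_{\widehat{\mathbf n}}$ for every $\widehat{\mathbf n}$. Dudko \cite{Dudko}, adapting the semigroup method of Olshanski and Okounkov, worked directly in the von Neumann algebra of a character of $\Sym_{(2,2,\ldots)}$. Dudko and Medynets \cite{DM13,DM26} extended this approach to full groups of Cantor minimal systems.

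The indecomposable characters of $G_{\widehat{\mathbf n}}$ were determined by Nessonov and Ngo in \cite{NN26}, and we know of no other proof. Their argument combines an approximation theorem, an analysis of convergent sequences of spherical functions, the induced character formula for $G_k$, and asymptotics of characters of $\Sym_N$, which rest on Young's orthogonal form and Roichman's bound \cite{Roichman}. It also uses the classification from \cite{NN22}. The purpose of this paper is to give a proof that needs none of these.

\subsection{Main result.}
For $\sigma\in\Sym$ let $\Fix(\sigma)\subset X$ be its set of fixed points and let $\supp\sigma=X\setminus\Fix(\sigma)$. Put
\[
\chi_{\nat}(\sigma)=\nu(\Fix(\sigma)),\qquad\sgn_\infty(\sigma)=\lim_{k\to\infty}\sgn_{N_k}(\sigma),
\]
where $\sgn_{N_k}$ is the sign in $\Sym_{N_k}$. The limit exists since $\sgn_{N_{k+1}}(\sigma)=\sgn_{N_k}(\sigma)^{n_{k+1}}$. We set $\chi_{\nat}^0=1$ and $\chi_{\nat}^\infty=\chi_{\reg}$, the indicator function of the identity, and define
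\[
\Psi=\big\{\varepsilon\cdot\chi_{\nat}^r:\ \varepsilon\in\{1,\sgn_\infty\},\ r\in\mathbb Z_{\ge0}\cup\{\infty\}\big\}.
\]
Finally, for $M\in\mathbb Z$, $t\in\Tor$ and $\sigma\in\Sym$ let
\[
\phi_M(t\sigma)=\int_{\Fix(\sigma)}t(x)^M\,d\nu(x).
\]
In particular, $\phi_0(t\sigma)=\chi_{\nat}(\sigma)$.

\begin{Th}[Nessonov--Ngo \cite{NN22,NN26}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] The indecomposable characters of $G_{\widehat{\mathbf n}}$ are exactly the functions
\begin{equation}\label{eq:list}
\chi_{\mathbf m,\psi}(t\sigma)=\psi(\sigma)\,\phi_{M_1}(t\sigma)\cdots\phi_{M_l}(t\sigma),
\end{equation}
where $\psi\in\Psi$ and $\mathbf m=\{M_1,\ldots,M_l\}$, $l\ge0$, is a multiset of non-zero integers.
\item[(b)] The function $\chi_{\mathbf m,\psi}$ determines $\mathbf m$ and $\psi$.
\item[(c)] $\Psi$ is the set of indecomposable characters of $\Sym_{\widehat{\mathbf n}}$.
\end{itemize}
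\end{Th}

\subsection{Methods.}
An indecomposable character $\chi$ gives rise to two random objects. The first is an integer-valued finitely additive measure $m$ on $X$, which comes from diagonalizing the representation of $\Tor$. The second is a closed set $F\subset X$, which encodes the projections $P_U$ onto the vectors fixed by all even permutations supported in a clopen set $U$. The proof rests on three observations.
\begin{itemize}
\item The support of $m$ is finite. Otherwise an integer-valued random variable would take each value with probability zero (Proposition~\ref{prop:finite}).
\item As $U$ shrinks to a point, $P_U$ tends to $0$ or to $1$. The reason is that a separable Hilbert space contains no uncountable equilateral set (Lemma~\ref{lem:dichotomy}).
\item Up to sign, $\chi(t\sigma)$ depends on $\sigma$ only through $P_{\supp\sigma}$. This follows from Schur's orthogonality relations (Proposition~\ref{prop:formula}).
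\end{itemize}
Once these are known, invariance forces the points of $F$ (or of $\supp m$, when $F=X$) to be independent, and \eqref{eq:list} follows.

Several ideas are borrowed. The projections $P_U$, their multiplication rule, their continuity and the formula of Proposition~\ref{prop:formula} for $t=1$ are due, in the setting of full groups, to Dudko and Medynets \cite{Dudko,DM13,DM26}. We give direct proofs that also accommodate the torus and the sign. In those papers the exponent $r$ first appears as a real number and its integrality is proved separately; here it counts points. The proof of Proposition~\ref{prop:formula} combines averaging over conjugates, a familiar way to make characters vanish (see \cite{Bekka}), with the quasirandomness of alternating groups in the sense of Gowers \cite{Gowers}.

The results of Section~\ref{sect:random} are elementary relatives of Kallenberg's theorems on exchangeable increments and symmetrically distributed random measures \cite{Kal73,Kal75}. The estimate used there is a weak form of the Littlewood--Offord inequality \cite{Erdos}; averages of cosines also drive the estimates in \cite[Section~3]{NN26}. Finite configurations with integer labels appear in Solecki's classification \cite{Solecki} of the representations of $L^0(\nu,\mathbb T)$, which assumes a stronger continuity than is available to us at the outset. The converse direction uses the classical principle that multiplicative characters are indecomposable.

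\subsection{Contents.}
Section~\ref{sect:prelim} fixes terminology and lists the standard facts we use. Section~\ref{sect:random} is probabilistic and involves no representations. Section~\ref{sect:projections} treats the projections $P_U$. Theorem~\ref{thm:main} is proved in Section~\ref{sect:classification}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation.}
A \emph{cell} is a $k$-cell for some $k\ge1$. There are countably many clopen subsets of $X$, and each of them is a union of $k$-cells for all large $k$.

We call $\sigma\in\Sym$ \emph{even} or \emph{odd} according to the value of $\sgn_\infty(\sigma)$. If odd elements exist, then $n_k$ is odd for all large $k$, and hence the transposition of two $k$-cells is odd for all large $k$.

\subsection{The GNS construction.}\label{sect:gns}
We use the following textbook facts; see \cite[Chapter~11]{BH}. Every character has the form $\chi=\tr\circ\,\pi$, where $\pi$ is its GNS representation, which is strongly continuous, and $\tr$ is a faithful normal tracial state on $\mathcal M=\pi(G)''$. The character is indecomposable if and only if $\mathcal M$ is a factor. The same statements hold for $\Sym$.

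The span of $\pi(G)$ is dense in $\mathcal M$ for the norm $\|a\|_2=\tr(a^*a)^{1/2}$. On the unit ball of $\mathcal M$ this norm is complete and induces the strong operator topology. For projections $p,q\in\mathcal M$ one has $\tr(p\wedge q)+\tr(p\vee q)=\tr p+\tr q$, and so
\begin{equation}\label{eq:lattice}
\tr(p-p\wedge q)\le1-\tr q.
\end{equation}

\section{Invariant random sets and charges}\label{sect:random}

A random object is called \emph{invariant} if its law is $\Sym$-invariant. Measurability of a random closed set $F\subset X$ means that $\{F\cap U=\varnothing\}$ is an event for each clopen $U$.

\subsection{Random sets and random points.}

\begin{Lm}\label{lem:closed}
An invariant random closed set $F\subset X$ is almost surely either finite or equal to $X$.
\end{Lm}

\begin{proof}
Let $K_k$ be the number of $k$-cells that meet $F$; it increases to $\#F$. Given $K_k$, these cells form a uniform sample without replacement from all $k$-cells. Hence for any cell $C$, any $q$ and all large $k$,
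\[
\Prob(F\cap C=\varnothing,\ K_k\ge q)\le(1-\nu(C))^q.
\]
Let $k\to\infty$ and then $q\to\infty$. We see that almost surely an infinite $F$ meets every cell, and so equals $X$.
\end{proof}

\begin{Lm}\label{lem:iid}
The only $\Sym$-invariant probability measure $\lambda$ on $X^p$ that is concentrated on tuples of distinct points is $\nu^{\otimes p}$.
\end{Lm}

\begin{proof}
Let $W_k$ be the union of all products of $p$ distinct $k$-cells. The group $\Sym_{N_k}$ permutes these products transitively. So for any clopen $E\subset X^p$ and all large $k$,
\[
\frac{\lambda(E\cap W_k)}{\lambda(W_k)}=\frac{\nu^{\otimes p}(E\cap W_k)}{\nu^{\otimes p}(W_k)}.
\]
The sets $W_k$ increase to a set of full measure for both measures. Hence $\lambda(E)=\nu^{\otimes p}(E)$.
\end{proof}

\subsection{Random charges.}

\begin{Def}
A \emph{charge} is a finitely additive function $m$ from the clopen subsets of $X$ to $\mathbb Z$. Its \emph{support} $\supp m$ is the complement of the union of those cells $C$ for which $m$ vanishes on all cells inside $C$. A \emph{random charge} is one for which every $m(U)$ is a random variable.
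\end{Def}

By compactness, a clopen set $U$ misses $\supp m$ if and only if $m$ vanishes on all cells inside $U$. Thus the support of a random charge is a random closed set, and a charge with finite support has the form $\sum_iM_i\delta_{x_i}$ with $M_i\in\mathbb Z$.

\begin{Lm}\label{lem:nonconstant}
If a cell $C$ meets $\supp m$, then for all large $k$ the values of $m$ on the $k$-cells inside $C$ are not all equal.
\end{Lm}

\begin{proof}
Take a cell $C'\subset C$ with $m(C')\ne0$. For large $k$ the number of $k$-cells inside $C'$ exceeds $|m(C')|$, so it does not divide $m(C')$.
\end{proof}

\begin{Prop}\label{prop:finite}
An invariant random charge $m$ almost surely has finite support.
\end{Prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:closed} the invariant event $\{\supp m=X\}$ has positive probability. After conditioning on it we may assume that it has probability one. Let $s\in\Sym_{N_1}$ be the transposition of two $1$-cells $D$ and $sD$. For a $k$-cell $c\subset D$ put $a_c=m(c)-m(sc)$, and let $L_k$ be the number of $k$-cells $c\subset D$ with $a_c\ne0$.

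\step{1}{$L_k\to\infty$ in probability.}
Fix a $j$-cell $C\subset D$, and let $c_1,\ldots,c_q$ be the $k$-cells inside it, $q=N_k/N_j$. Consider the random vectors $u=(m(c_i))_{i\le q}$ and $v=(m(sc_i))_{i\le q}$. By invariance, permuting the entries of $u$ does not change the law of $(u,v)$. A non-constant vector with $q$ entries has at least $q$ distinct rearrangements, so
\[
\Prob(u=v)\le\Prob(u\text{ is constant})+1/q.
\]
By Lemma~\ref{lem:nonconstant} the right-hand side tends to $0$ as $k\to\infty$. Thus, with probability tending to $1$, each of the $N_j/N_1$ $j$-cells inside $D$ contributes to $L_k$. Since $j$ is arbitrary, the claim follows.

\step{2}{The random integer $Z=m(D)-m(sD)$ takes every value with probability zero.}
For each $k$ we have $Z=\sum_ca_c$, where $c$ runs over the $k$-cells inside $D$. The transposition of $c$ and $sc$ changes the sign of $a_c$ and preserves the other summands. So the law of $Z$ is unchanged if the summands are multiplied by independent random signs, whence $\Exp\,e^{i\theta Z}=\Exp\prod_c\cos(a_c\theta)$.

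Put $\beta(L)=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^L\,d\theta$, which decreases to $0$ as $L\to\infty$. The integral does not change if $\cos\theta$ is replaced by $\cos a\theta$ with a non-zero integer $a$. Fourier inversion and H\"older's inequality therefore give, for every $b\in\mathbb Z$,
\[
\Prob(Z=b)\le\Exp\,\frac1{2\pi}\int_0^{2\pi}\prod_{c:\,a_c\ne0}|\cos(a_c\theta)|\,d\theta\le\Exp\,\beta(L_k).
\]
The right-hand side tends to $0$ by Step~1.

\smallskip

The conclusion of Step~2 is absurd, which proves the proposition.
\end{proof}

\section{Projections associated with local subgroups}\label{sect:projections}

In this section $\chi=\tr\circ\,\pi$ is an indecomposable character of $G$, so that $\mathcal M$ is a factor.

\subsection{Definition and a dichotomy.}
For a clopen set $U$ let $\Alt(U)$ be the group of even elements of $\Sym$ supported in $U$. It is the increasing union, over large $k$, of the alternating groups $\Alt_k(U)$ of the set of $k$-cells inside $U$. The averages
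\[
P_{U,k}=\frac1{\#\Alt_k(U)}\sum_{b\in\Alt_k(U)}\pi(b)
\]
decrease to the projection $P_U\in\mathcal M$ onto the vectors fixed by $\pi(\Alt(U))$. The following properties are immediate.
\begin{itemize}
\item[(P1)] $P_\varnothing=1$; $\ P_V\le P_U$ if $U\subset V$; $\ \pi(\sigma)P_U\pi(\sigma)^*=P_{\sigma U}$ for $\sigma\in\Sym$.
\item[(P2)] If $U\cap V=\varnothing$, then $P_U$ commutes with $\pi(\Alt(V))$ and with $P_V$. If $t\in\Tor$ is constant on $U$, then $P_U$ commutes with $\pi(t)$.
\end{itemize}

\begin{Lm}\label{lem:dichotomy}
One of the following holds:
\begin{itemize}
\item \emph{(regular case)} $P_U=0$ for all non-empty $U$;
\item \emph{(continuous case)} $\tr P_U\to1$ as $\nu(U)\to0$.
\end{itemize}
\end{Lm}

\begin{proof}
Let $C_k(x)$ be the $k$-cell containing $x\in X$. The projections $P_{C_k(x)}$ increase to a projection $P_x$. Since $\Sym_{N_k}$ is doubly transitive on $k$-cells, the distance
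\[
\|P_x-P_y\|_2=\lim_{k\to\infty}\|P_{C_k(x)}-P_{C_k(y)}\|_2
\]
is the same for all pairs $x\ne y$. But $X$ is uncountable, and all $P_x$ lie in the $\|\cdot\|_2$-closed span of the countable set $\pi(\Sym)$, which is separable. So this distance is zero, and $P=P_x$ does not depend on $x$.

By (P1), $\pi(\sigma)P_x\pi(\sigma)^*=P_{\sigma x}$, so $P$ commutes with $\pi(\Sym)$. By (P2) it commutes with $\pi(\Tor)$, because each $t\in\Tor$ is constant near $x$. Hence $P$ is $0$ or $1$. If $P=0$, then $P_C=0$ for every cell $C$, and we are in the regular case. If $P=1$, we are in the continuous case, because any clopen set of measure at most $1/N_k$ can be moved into $C_k(x)$ by an element of $\Sym$.
\end{proof}

\subsection{The multiplication rule and the sign.}

\begin{Lm}\label{lem:rule}
\leavevmode
\begin{itemize}
\item[(a)] $P_UP_V=P_{U\cup V}$ for all clopen $U,V$, and every $P_U$ commutes with $\pi(\Tor)$.
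\item[(b)] There is $\varepsilon\in\{1,\sgn_\infty\}$ such that $\pi(\sigma)P_U=\varepsilon(\sigma)P_U$ whenever $\supp\sigma\subset U$.
\end{itemize}
\end{Lm}

\begin{proof}
Both statements are trivial in the regular case, so assume that we are in the continuous case.

(a) First let $U$ and $V$ be disjoint and non-empty. Let $W$ be the union of a cell inside $U$ and a cell inside $V$. If two finite sets with at least three elements each intersect, then their alternating groups generate the alternating group of their union. Therefore $\Alt(U)$, $\Alt(W)$ and $\Alt(V)$ generate $\Alt(U\cup V)$, that is, $P_{U\cup V}=(P_UP_V)\wedge P_W$. By \eqref{eq:lattice},
\[
\tr(P_UP_V-P_{U\cup V})\le1-\tr P_W.
\]
Since $\nu(W)$ can be made arbitrarily small, the projection $P_UP_V-P_{U\cup V}$ is zero. It follows that for any clopen $U$ and all large $k$, the projection $P_U$ is the product of the $P_C$ over the $k$-cells $C\subset U$. Together with (P2) this gives (a).

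(b) For even $\sigma$ we have $\pi(\sigma)P_U=P_U$ by definition, so assume that odd elements exist. Call a sequence of odd involutions $s_k$ \emph{shrinking} if $\nu(\supp s_k)\to0$. Every non-empty clopen set supports such a sequence, consisting of transpositions of $k$-cells. If $s,s'$ are odd and $W=\supp s\cup\supp s'$, then $\pi(s)P_W=\pi(s')P_W$, and so
\[
\|\pi(s)-\pi(s')\|_2\le2\|1-P_W\|_2.
\]
Hence $\pi(s_k)$ converges for every shrinking sequence, always to the same self-adjoint unitary $w\in\mathcal M$.

Conjugation by $\Sym$ preserves the class of shrinking sequences, so $w$ commutes with $\pi(\Sym)$. Taking a sequence supported in a cell on which $t\in\Tor$ is constant, we see that $w$ commutes with $\pi(t)$. Thus $w=\pm1$. Finally, if $\sigma$ is odd and supported in $U$, take a shrinking sequence supported in $U$. Then $\pi(\sigma)P_U=\pi(s_k)P_U\to wP_U$. So (b) holds with $\varepsilon=1$ if $w=1$, and with $\varepsilon=\sgn_\infty$ if $w=-1$.
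\end{proof}

\subsection{A formula for the character.}

\begin{Prop}\label{prop:formula}
For all $t\in\Tor$ and $\sigma\in\Sym$,
\[
\chi(t\sigma)=\varepsilon(\sigma)\tr\big(\pi(t)P_{\supp\sigma}\big).
\]
\end{Prop}

\begin{proof}
Choose $j$ such that $g=t\sigma\in G_j$.

\step{1}{Let $C$ be a $j$-cell moved by $\sigma$, and let $y\in\mathcal M$ commute with $\pi(\Alt(C))$. Then $\tr\big(\pi(g)(1-P_C)y\big)=0$.}
Take $k$ with $q=N_k/N_j\ge5$. Put $B=\Alt_k(C)$, an alternating group of degree $q$, and $Q=P_{C,k}$. For $b\in B$ let $b'=\sigma^{-1}b\sigma$. Since $t$ is constant on $C$, we have $bg=gb'$. Conjugating by $\pi(b)$ under the trace and averaging over $b$, we get
\begin{equation}\label{eq:average}
\tr\big(\pi(g)(1-Q)y\big)=\tr\big(\pi(g)\,T(1-Q)\,y\big),\qquad T=\frac1{\#B}\sum_{b\in B}\pi(b')\pi(b^{-1}).
\end{equation}
The elements $b'$ are supported in $\sigma^{-1}C$, which is disjoint from $C$. So $(b_1,b_2)\mapsto\pi(b_1')\pi(b_2)$ is a unitary representation of $B\times B$. Decompose it into irreducible summands $\rho_1\otimes\rho_2$. On such a summand $1-Q$ is $0$ if $\rho_2$ is trivial and $1$ otherwise, while $T$ is the average of $\rho_1(b)\otimes\rho_2(b^{-1})$. By Schur's orthogonality relations this average is $0$ if $\rho_1\not\simeq\rho_2$, and is $1/\dim\rho_2$ times the flip of the tensor factors if $\rho_1=\rho_2$. Hence $\|T(1-Q)\|\le1/d$, where $d$ is the least dimension of a non-trivial irreducible representation of $B$.

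Such a representation is faithful, since $B$ is simple. As $B$ contains $(\mathbb Z/3\mathbb Z)^{\lfloor q/3\rfloor}$, diagonalizing this subgroup shows that $d\ge\lfloor q/3\rfloor$. So both sides of \eqref{eq:average} are at most $\|y\|/\lfloor q/3\rfloor$ in absolute value. It remains to let $k\to\infty$.

\step{2}{$\chi(g)=\tr\big(\pi(g)P_{\supp\sigma}\big)$.}
Let $C_1,\ldots,C_p$ be the $j$-cells moved by $\sigma$. By Lemma~\ref{lem:rule}(a),
\[
1-P_{\supp\sigma}=\sum_{i=1}^p(1-P_{C_i})P_{C_1}\cdots P_{C_{i-1}}.
\]
By (P2), Step~1 applies to each summand, and the claim follows.

\smallskip

To finish, note that $\pi(g)P_{\supp\sigma}=\varepsilon(\sigma)\pi(t)P_{\supp\sigma}$ by Lemma~\ref{lem:rule}(b).
\end{proof}

\section{Classification of indecomposable characters}\label{sect:classification}

\subsection{Completeness of the list.}

\begin{Prop}\label{prop:complete}
Every indecomposable character $\chi$ of $G$ has the form \eqref{eq:list}.
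\end{Prop}

\begin{proof}
By Lemma~\ref{lem:rule}(a), $\pi(\Tor)$ and the projections $P_U$ generate an abelian von Neumann algebra $\mathcal N\subset\mathcal M$. We identify $\mathcal N$ with the algebra of bounded random variables on a probability space, in such a way that $\tr$ becomes the expectation.

\step{1}{There are a random charge $m$ and a random closed set $F$ such that, for $t\in\Tor_k$ and clopen $U$,}
\begin{equation}\label{eq:spectral}
\pi(t)=\prod_{k\text{-cells }C}t(C)^{m(C)},\qquad P_U=\mathbf 1\{F\cap U=\varnothing\}.
\end{equation}

For $z\in\mathbb T$ let $z_U\in\Tor$ be equal to $z$ on $U$ and to $1$ elsewhere. The map $z\mapsto\pi(z_U)\in\mathcal N$ is a continuous representation of the circle. So $\pi(z_U)=z^{m(U)}$ for an almost surely unique integer-valued random variable $m(U)$. For disjoint $U,V$ we have $z_{U\cup V}=z_Uz_V$. Since there are only countably many clopen sets, $m$ is almost surely a charge, and the first formula follows.

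Similarly, almost surely the $\{0,1\}$-valued variables $P_U$ satisfy $P_{U\cup V}=P_UP_V$ for all $U,V$. Let $F$ be the complement of the union of the clopen sets $U$ with $P_U=1$. The second formula follows by compactness.

\step{2}{The pair $(m,F)$ is invariant, and every $\Sym$-invariant event determined by it has probability $0$ or $1$.}
Conjugation by $\pi(\sigma)$ is a trace-preserving automorphism of $\mathcal N$ that sends $z^{m(U)}$ to $z^{m(\sigma U)}$ and $P_U$ to $P_{\sigma U}$. Hence it sends $f(m,F)$ to $f(m\circ\sigma,\sigma^{-1}F)$ for every bounded measurable $f$. This proves invariance. The indicator of an invariant event commutes with $\pi(\Sym)$ and with $\pi(\Tor)$, so it is a scalar.

\step{3}{Put $Y=\supp m$ in the regular case and $Y=F$ in the continuous case. Then almost surely $Y$ is finite and contains $\supp m$.}
In the regular case this is Proposition~\ref{prop:finite}. In the continuous case $\Prob(F=X)\le1-\tr P_U$ for all non-empty $U$, so $\Prob(F=X)=0$, and $F$ is finite by Lemma~\ref{lem:closed}. Next, for a cell $C$, an element $s\in\Alt(C)$ and $a\in\mathcal N$ we have
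\[
\pi(s)a\pi(s)^*P_C=\pi(s)aP_C=\pi(s)P_Ca=aP_C.
\]
So, almost surely on the event $\{F\cap C=\varnothing\}$, the charge $m$ is $\Alt(C)$-invariant. Then it takes equal values on the $k$-cells inside $C$ for all large $k$, and $C$ misses $\supp m$ by Lemma~\ref{lem:nonconstant}. Thus $\supp m\subset F$.

\step{4}{The character has the form \eqref{eq:list}.}
Label each point of $Y$ by the mass of $m$ at this point, which may be zero in the continuous case. The multiset of labels is an invariant function of $(m,F)$ with countably many possible values. By Step~2 it is almost surely equal to a fixed multiset $\{M_1,\ldots,M_p\}$.

Among the enumerations $(x_1,\ldots,x_p)$ of $Y$ in which $x_i$ has label $M_i$ for all $i$, choose one uniformly at random. This is an invariant random tuple of distinct points. By Lemma~\ref{lem:iid}, the $x_i$ are independent with law $\nu$. Also $m=\sum_iM_i\delta_{x_i}$, so $\pi(t)=\prod_it(x_i)^{M_i}$ by \eqref{eq:spectral}.

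In the continuous case $P_{\supp\sigma}$ is the indicator of the event that $\sigma$ fixes every $x_i$. Proposition~\ref{prop:formula} gives
\[
\chi(t\sigma)=\varepsilon(\sigma)\,\Exp\prod_{i=1}^pt(x_i)^{M_i}\,\mathbf 1\{x_i\in\Fix(\sigma)\}=\varepsilon(\sigma)\prod_{i=1}^p\phi_{M_i}(t\sigma).
\]
This is \eqref{eq:list} with $\psi=\varepsilon\chi_{\nat}^r$, where $r$ is the number of zero labels. In the regular case all labels are non-zero. The same proposition gives $\chi(t\sigma)=0$ for $\sigma\ne1$, while $\chi(t)=\Exp\prod_it(x_i)^{M_i}=\prod_i\phi_{M_i}(t)$. This is \eqref{eq:list} with $\psi=\chi_{\reg}$.
\end{proof}

\subsection{Indecomposability.}

\begin{Prop}\label{prop:indecomposable}
Every function $\chi=\chi_{\mathbf m,\psi}$ in \eqref{eq:list} is an indecomposable character of $G$.
\end{Prop}

\begin{proof}
On $G_k$ the function $\phi_M$ is the normalized trace of the representation by monomial matrices $t\sigma\mapsto t^M\sigma$. So $\phi_M$ is a character. So are the functions $t\sigma\mapsto\sgn_\infty(\sigma)$ and $t\sigma\mapsto\chi_{\reg}(\sigma)$, which are pulled back from $\Sym$. Products of characters are characters, so $\chi$ is one.

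\step{1}{Every $h\in G$ has a sequence of conjugates $h_k$ such that $\chi(gh_k)\to\chi(g)\chi(h)$ for all $g\in G$.}
Let $h\in G_i$ and $k>i$. List the $k$-cells lexicographically and cut the list into \emph{blocks} of $N_i$ consecutive cells. Let $h_k=t_k\sigma_k\in G_k$ be the block-diagonal matrix with the $N_i\times N_i$ matrix $h$ in every block. The image of $h$ in $G_k$ is also a direct sum of copies of this matrix, so $h_k$ is conjugate to $h$ by a permutation.

Now let $g=t\sigma\in G_j$ and $k>\max(i,j)$. The $k$-cells inside a given $j$-cell are consecutive, so all but at most $N_j$ blocks lie inside a single $j$-cell. On such a block $t$ is constant, and a point of it is fixed by $\sigma\sigma_k$ if and only if it is fixed by both $\sigma$ and $\sigma_k$. Hence the contribution of this block to the integral $\phi_M(gh_k)$ is $\phi_M(h)$ times its contribution to $\phi_M(g)$. It follows that
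\[
|\phi_M(gh_k)-\phi_M(g)\phi_M(h)|\le2N_iN_j/N_k\longrightarrow0\qquad\text{for all }M\in\mathbb Z.
\]
The sign is multiplicative and conjugation-invariant, so only the factor $\chi_{\reg}$ remains. As a function on $G$ it is the indicator of $\Tor=\{\phi_0=1\}$. If $g,h\in\Tor$, then $gh_k\in\Tor$. Otherwise $\phi_0(gh_k)\to\phi_0(g)\phi_0(h)<1$, so $gh_k\notin\Tor$ for large $k$. The claim follows.

\step{2}{The algebra $\mathcal M$ associated with $\chi$ is a factor.}
By Step~1, $\tr(a\pi(h_k))\to\tr(a)\chi(h)$ for $a\in\pi(G)$, and hence, by density, for all $a\in\mathcal M$. If $a$ is central, the left-hand side equals $\tr(a\pi(h))$ for every $k$. So $\tr\big((a-\tr a)\pi(h)\big)=0$ for all $h\in G$, and $a$ is a scalar.
\end{proof}

\subsection{Proof of the classification.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is the combination of Propositions~\ref{prop:complete} and~\ref{prop:indecomposable}.

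For (b), take $k\ge2$ with $N=N_k\ge l$. The restriction of $\chi_{\mathbf m,\psi}$ to $\Tor_k\simeq\mathbb T^N$ is the Laurent polynomial $N^{-l}\prod_{i=1}^l(t_1^{M_i}+\dots+t_N^{M_i})$. The largest number of variables in one of its monomials is $l$, and every monomial in $l$ variables has exponents $M_1,\ldots,M_l$. So $\mathbf m$ is determined. If $\psi=\varepsilon\chi_{\nat}^r$, the value of $\chi_{\mathbf m,\psi}$ on a transposition $s$ of two $k$-cells is $\varepsilon(s)(1-2/N)^{r+l}$. For large $k$ this determines $r$ and, when $r<\infty$, also $\varepsilon$. When $r=\infty$ we have $\psi=\chi_{\reg}$ for either $\varepsilon$.

For (c), note that a character $\psi$ of $\Sym$ and its pullback $t\sigma\mapsto\psi(\sigma)$ to $G$ have the same GNS von Neumann algebra. So one is indecomposable if and only if the other is. By (a), it remains to observe that $\chi_{\mathbf m,\psi}$ is identically $1$ on $\Tor$ exactly when $\mathbf m$ is empty.
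\end{proof}

\end{document}
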